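\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Reciprocity at finite bias: sharp limits on the magnetization dependence of a two-terminal current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Comment on the spin injection experiment of Hammar et al.\ \cite{ham}, van Wees \cite{wees} stressed that reciprocity \cite{but} forbids a linear two-terminal resistance to change when the magnetization $M$ is reversed. Any spin-dependent rectification must therefore set in at some energy scale. The issue has returned with chirality-induced spin selectivity (CISS), where very large changes are reported \cite{tir,sala}. It is now known that elastic scattering, even with dephasing, leaves the current even in $M$ at any bias \cite{bed}, and that energy relaxation \cite{bed,yang,huis} or a superconducting terminal \cite{costa} can break this symmetry. However, the asymmetry has been calculated model by model, and I know of no result which says how large energy relaxation can make it. Here I show that reciprocity survives at every bias in the form of inequalities.

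Let $I_\pm=|I(V,\pm M)|$, let $A=(I_+-I_-)/(I_++I_-)$ be the magnetoresistance, and put $v=e|V|/k_BT$. If the electrons relax in $K$ nodes (voltage probes), then
\begin{equation}
I_\pm\le (K+1)\,I_\mp ,\qquad\text{that is,}\qquad |A|\le\frac{K}{K+2}.
\label{main}
\end{equation}
This holds for {\it any bias, temperature and energy dependence}, and the constant cannot be improved. If the conductor is made of elastic scatterers which each touch at most $n$ nodes or terminals, then {\it whatever its size}
\begin{equation}
|A|\le \frac n4\,(e^{v}-1),\qquad I_\pm\le(1+8n^2v)\,I_\mp .
\label{scale}
\end{equation}
A large asymmetry thus needs a bias at least of order $k_BT/ne$. Beyond that the current ratio grows at most linearly, which is optimal up to a logarithm. Finally, for the CISS circuit of Yang, van der Wal and van Wees \cite{yang}, with a ferromagnet of polarization $P$, the exact limit is
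\begin{equation}
\sup|A|=\begin{cases}P/(1+2P), & P\le 1/3,\\ (1+P)/(7-P), & P\ge 1/3.\end{cases}
\label{ciss}
\end{equation}

These statements refer to B\"uttiker's description of a conductor \cite{but}. The reservoirs are the terminals $L,R$ and the nodes $1,\dots,K$. Reservoir $p$ is filled according to the Fermi function $f(E-\mu_p)$ at the common temperature $T$. A node with a spin accumulation counts twice. I measure energies in units of $k_BT$, with $\mu_R=0$ and $\mu_L=v$, and write $F(\mu)=f(E-\mu)-f(E)$. The transmissions $t_{pq}(E)\ge0$ from $q$ to $p\neq q$ are bounded and obey
\begin{equation}
\sum_q t_{pq}=\sum_q t_{qp},\qquad t_{pq}(E,M)=t_{qp}(E,-M),
\label{rules}
\end{equation}
where node $p$ at $-M$ is the time reverse of node $p$ at $M$. In suitable units the current leaving $p$ is
\begin{equation}
I_p=\sum_q\Big\{\int\! dE\,t_{pq}\,[F(\mu_p)-F(\mu_q)]+J_{pq}(\mu_p,\mu_q)\Big\}.
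\label{cur}
\end{equation}
The optional links $J_{pq}(\mu_p,\mu_q)=-J_{qp}(\mu_q,\mu_p)$ describe, for instance, phonon-assisted hopping or a diode. They are continuous, even in $M$, nondecreasing in $\mu_p$, and zero at $\mu_p=\mu_q$. They are allowed in (\ref{main}), but not in (\ref{scale}) and (\ref{ciss}).

Elastic dephasing probes do not count towards $K$. Eliminating such a probe $r$ adds $t_{pr}t_{rq}/\sum_s t_{rs}$ to $t_{pq}$, which preserves (\ref{rules}). The transmissions may also depend on $V$, as long as (\ref{rules}) holds. What is excluded is heating of the nodes, electron correlations, and the part of the self-consistent potential which is odd in $M$ \cite{san}.

In a steady state $I_p=0$ at every node. When all potentials lie in $[0,v]$, one has $I_p\le0$ at $\mu_p=0$ and $I_p\ge0$ at $\mu_p=v$. A steady state in this range therefore exists, by the Poincar\'e--Miranda theorem (see also \cite{jac}). I denote the steady potentials by $u_p$ for $M$ and by $w_p$ for $-M$. By symmetry it is enough to bound $I_+$ in terms of $I_-$.

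The main tool is a discrete form of Kruzhkov's comparison argument \cite{kru}. Let $\omega_p$ be any trial potentials with $\omega_L=v$ and $\omega_R=0$. Let $S$ consist of $L$ and the nodes where $u_p<\omega_p$. By (\ref{rules}), the total current leaving $S$ is
\[
\sum_{p\in S,\,q\notin S}\Big\{\int\! dE\,[t_{qp}F(\mu_p)-t_{pq}F(\mu_q)]+J_{pq}\Big\}.
\]
It cannot decrease when potentials inside $S$ are raised and those outside are lowered. Hence
\begin{equation}
I_+=\sum_{p\in S}I_p^+(u)\le\sum_{p\in S}I_p^+(\omega),
\label{comp}
\end{equation}
where the superscript gives the sign of $M$. Taking for $\omega$ another steady state shows that the current is unique.

To prove (\ref{main}), suppose first that at energy $E$ a set $Y$ of reservoirs is full and the others are empty. The elastic outflow from $p$ is then nonnegative for $p\in Y$ and nonpositive for $p\notin Y$, and these outflows add up to zero. The total outflow from $Y$ is
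\[
C(Y)=\sum_{p\in Y,\,q\notin Y}t_{pq}=\sum_{p\in Y,\,q\notin Y}t_{qp},
\]
which is {\it even} in $M$. The signs imply two facts. The outflow from any set $X$ is at most $C(Y)$, and it is nonnegative if $X\subset Y$ or $X\supset Y$.

Now order the reservoirs as $v=w_{(0)}\ge w_{(1)}\ge\dots\ge w_{(K+1)}=0$, with $L$ first and $R$ last, and let $W_k$ contain the first $k+1$ of them. The occupations are a positive superposition of the situations just considered:
\[
F(w_p)=\sum_{k=0}^K d_k\,1_{W_k}(p),\quad d_k=F(w_{(k)})-F(w_{(k+1)}).
\]
Put $c_k=\int dE\,d_k\,C(W_k)$. The first fact, together with (\ref{comp}) for $\omega=w$, gives
\begin{equation}
I_+\le\sum_{k=0}^K c_k+\sum_{\rm links}|J(w)| .
\label{up}
\end{equation}
On the other hand, $I_-$ equals the current leaving $W_j$, for each $j=0,\dots,K$. The sets $W_k$ are nested, and every link carries current towards the lower potential. The second fact therefore gives
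\begin{equation}
I_-\ge c_j+\sum_{\text{links leaving }W_j}|J(w)| .
\label{low}
\end{equation}
Every link leaves at least one $W_j$. Summing (\ref{low}) over $j$ and comparing with (\ref{up}) proves (\ref{main}).

The limit is approached by a device without any spin. Take $K+1$ one-way channels, such as edge channels, which form the loops
\begin{equation}
L\to k\to R\to k+1\to L,\qquad k=0,\dots,K,
\label{dev}
\end{equation}
where the nonexistent nodes $0$ and $K+1$ are skipped. Loop $k$ is open only in a narrow band at $E_k$, and its sense reverses with $M$. Choose the widths so that $\int dE\,F(v)$ has the same value $I_0$ for each band. With $\sigma(x)=1/(1+e^{-x})$ one has the identity $F(\mu)/F(v)=\sigma(s+\tau)$, where
\[
s=\ln\frac{e^{\mu}-1}{e^{v}-e^{\mu}},\qquad \tau=\ln\frac{e^{E}+e^{v}}{e^{E}+1}.
\]
Since $\tau(E)$ covers $(0,v)$, we can arrange $\tau_k=\tau_0+k\Delta$ for any $0<\Delta<v/K$.

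For both signs of $M$, node $k$ is fed by $L$ in one loop and by $R$ in another. In the limit of narrow bands its balance reads $\sigma(s_k+\tau_k)+\sigma(s_k+\tau_{k-1})=1$, so that $s_k=-(\tau_k+\tau_{k-1})/2$. Terminal $R$ receives one channel directly from $L$, and one from each node. The latter lies in band $k$ for $M$ and in band $k-1$ for $-M$. Thus
\begin{equation}
I_\pm=I_0[1+K\sigma(\pm\Delta/2)],\quad A=\frac{K}{K+2}\tanh\frac{\Delta}{4}.
\label{ex}
\end{equation}
For $v\to\infty$ we can let $\Delta\to\infty$, which saturates (\ref{main}). For $K=1$, $A$ approaches $\frac13\tanh(v/4)$, so the linear onset allowed by (\ref{scale}) does occur. For large $v$, the choice $\Delta=2\ln v$ with the largest admissible $K$ gives $I_+/I_-\sim v/(2\ln v)$, although $n=4$.

The second question is what limits a large conductor, for which (\ref{main}) is weak. The transmissions of each scatterer obey (\ref{rules}) separately. They are therefore a positive combination of closed loops of length at most $n$: follow nonzero transmissions until a reservoir repeats, subtract as much of that loop as possible, and continue. At $-M$ the same loops are run backwards. For lists of numbers $a_j,b_j$ along a loop $j\to j+1$, define
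\[
\langle a,b\rangle=\sum_j a_j(b_j-b_{j-1})=\sum_j b_j(a_j-a_{j+1})
\]
and $Q(a)=\frac12\sum_j(a_j-a_{j-1})^2$. Multiplying (\ref{cur}) by arbitrary numbers $\phi_p$ and summing gives
\begin{equation}
\begin{aligned}
(\phi_L-\phi_R)\,I_+&=\textstyle\sum_{\rm loops}\langle\phi,F(u)\rangle,\\
(\phi_L-\phi_R)\,I_-&=\textstyle\sum_{\rm loops}\langle F(w),\phi\rangle,
\end{aligned}
\label{test}
\end{equation}
where the sums include the weights and the energy integral.

Two estimates are needed. After a constant is subtracted from $a$, each $|a_j|$ is at most $\frac14\sum_i|a_i-a_{i-1}|$. The Schwarz inequality then gives
\begin{equation}
|\langle a,b\rangle|\le\tfrac n2\sqrt{Q(a)Q(b)},
\label{sector}
\end{equation}
an elementary variant of a bound of Brandner and Seifert \cite{bra}. Also, because $\xi F'(\xi)$ integrates to zero around a loop,
\begin{equation}
\langle F(a),a\rangle=\sum_j\int_{a_{j+1}}^{a_j}\!(a_j-\xi)F'(\xi)\,d\xi\ \ge\ Q(a)\min F',
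\label{diss}
\end{equation}
with the minimum taken over the range of $a$. Each term is nonnegative, and the same bound holds for $\langle a,F(a)\rangle$. Temperature enters through $F'=f(1-f)$, which implies $|(\ln F')'|\le1$.

For the onset, use $\phi=w$ in the first line of (\ref{test}) and $\phi=u$ in the second. On $[0,v]$ we have $m\le F'\le e^vm$, with $m=\min F'$. So $F$ is a linear function plus a remainder $\delta$ with $|\delta'|\le m(e^v-1)/2$. The linear part cancels in the difference, which is ordinary reciprocity, and leaves
\[
v(I_+-I_-)=\sum_{\rm loops}\big[\langle w,\delta(u)\rangle-\langle\delta(w),u\rangle\big].
\]
By (\ref{sector}), each bracket has modulus at most $\frac n2(e^v-1)\,m\sqrt{Q(u)Q(w)}$. By (\ref{test}) and (\ref{diss}), $\sum mQ(u)\le vI_+$ and $\sum mQ(w)\le vI_-$. Hence
\begin{equation}
|I_+-I_-|\le\tfrac n2(e^v-1)\sqrt{I_+I_-}.
\end{equation}
This proves the first part of (\ref{scale}). For $v\le1$ it also gives $I_+/I_-\le(1+nv)^2\le1+2n^2v$, and so the second part.

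For $v\ge1$ I use a smoothed version of the set $S$. Put $\lambda=1+1/(4v)\le5/4$. Let $\phi_p$ be the number $4(\lambda w_p-u_p)$ truncated to $[0,1]$, so that $\phi_L=1$ and $\phi_R=0$. Put $y_p=\lambda w_p-\phi_p/4$. Then $u_p\le y_p$ if $\phi_p>0$, and $u_p\ge y_p$ if $\phi_p<1$. Term by term,
\[
\langle\phi,F(u)\rangle=\sum_jF(u_j)(\phi_j-\phi_{j+1})\le\langle\phi,F(y)\rangle .
\]
I claim that on every loop
\begin{equation}
\langle\phi,F(y)\rangle\le 8n^2D,\qquad D=\langle F(w),w\rangle .
\label{claim}
\end{equation}
Since $\sum_{\rm loops}D=vI_-$, this gives $I_+\le8n^2vI_-$ and completes the proof of (\ref{scale}).

Suppose first that $w$ varies by at most $1$ along the loop. All $w_j$ and $y_j$ then lie in $[\lambda w_{\min}-\frac14,\lambda w_{\max}]$. This interval has length at most $3/2$, so on it $m\le F'\le e^{3/2}m$ for some $m$. Using $\phi=4(\lambda w-y)$, (\ref{sector}) and (\ref{diss}),
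\begin{align*}
\langle\phi,F(y)\rangle&\le2\lambda ne^{3/2}m\sqrt{Q(w)Q(y)}-4mQ(y)\\
&\le\tfrac14\lambda^2e^3n^2mQ(w)\le8n^2D .
\end{align*}

Suppose next that $w$ varies by more than $1$, and let $m$ now be the maximum of $F'$ over its range. Because $F$ is increasing,
\[
F(y_j)(\phi_j-\phi_{j+1})\le\int_{\phi_{j+1}}^{\phi_j}F(\lambda w_j-\tfrac z4)\,dz .
\]
Summing and regrouping,
\begin{align*}
\langle\phi,F(y)\rangle&\le\sum_j\int_0^{\phi_j}\!\big[F(\lambda w_j-\tfrac z4)-F(\lambda w_{j-1}-\tfrac z4)\big]dz\\
&\le\lambda e^{1/4}\sum_j\max\{F(w_j)-F(w_{j-1}),0\}\\
&\le2\lambda e^{1/4}nm .
\end{align*}
The second line uses $|\lambda\xi-z/4-\xi|\le1/4$ for $\xi\in[0,v]$ and $z\in[0,1]$. The third uses that $f$ varies over any interval by at most four times the maximum of $f(1-f)$ there.

The range of $w$ contains a unit interval on which $F'\ge m/e$, and the loop crosses it at least twice. If step $j$ covers a length $h_j$ of this interval, then $\sum_jh_j\ge2$, and (\ref{diss}) gives $D\ge(m/2e)\sum_jh_j^2\ge2m/(en)$. Thus $\langle\phi,F(y)\rangle\le\lambda e^{5/4}n^2D\le8n^2D$, and (\ref{claim}) follows.

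More can be said when $M$ enters only through tunnel contacts between $L$ and spin-resolved nodes. Their transmissions are proportional to $1+P$ for one spin and $1-P$ for the other, and reversing $M$ interchanges these factors. (From here on the spin labels are kept fixed.) If $j_p^\pm\ge0$ are the contact currents at the potentials $w$, then (\ref{comp}) with $\omega=w$ reads
\begin{equation}
I_+\le I_-+\sum_{p\notin S}(j_p^+-j_p^-).
\label{pol}
\end{equation}
Since $(1-P)j_p^+\le(1+P)j_p^-$ and $\sum_pj_p^-\le I_-$, it follows that $|A|\le P$ for any $K$ and any bias. This limit is often assumed \cite{sala}.

The circuit of \cite{yang} has a single node, with spin components $1$ and $2$. It is coupled to $L$ only by tunnelling, with transmissions $(1\pm P)t_0(E)$, and to $R$ by a nonmagnetic scatterer. Time reversal requires $t_{1R}=t_{R2}$ and $t_{2R}=t_{R1}$. Define
\[
\Theta(\mu)=\!\int\! dE\,t_0[F(v)-F(\mu)],\quad G_i(\mu)=\!\int\! dE\,t_{Ri}F(\mu).
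\]
The currents from the node into the scatterer are
\begin{align*}
B_1&=G_2(\mu_1)+\textstyle\int dE\,t_{12}[F(\mu_1)-F(\mu_2)],\\
B_2&=G_1(\mu_2)+\textstyle\int dE\,t_{21}[F(\mu_2)-F(\mu_1)],
\end{align*}
and their sum is $G_1(\mu_1)+G_2(\mu_2)$. Equation (\ref{ciss}) says that the supremum of $\rho=I_+/I_-$ is $\rho_P=(1+3P)/(1+P)$ for $P\le1/3$, and $\rho_P=4/(3-P)$ for $P\ge1/3$. Note that $\rho_P\ge1+P$.

Let component $1$ have the factor $1+P$ at $+M$, and normalize $I_-=1$. Put $\theta=\Theta(w_1)$ and
\begin{gather*}
r=B_2(w)=(1+P)\Theta(w_2)=1-(1-P)\theta,\\
g=G_1(w_1)=1-G_2(w_2).
\end{gather*}
From (\ref{pol}),
\begin{equation}
\rho\le1+2P\theta .
\label{s1}
\end{equation}
If $w_1\ge w_2$, then $\Theta(w_2)\ge\theta$, so $\theta\le1/2$ and $\rho\le1+P$.

Let therefore $w_1<w_2$, which implies $G_1(w_2)\le r$. Use (\ref{comp}) with $\omega_1=\omega_2=x$. Component $i$ contributes $B_i$ if it belongs to $S$, and its contact current otherwise. So
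\begin{equation}
\begin{aligned}
\rho\le{}&\max\{(1+P)\Theta(x),G_2(x)\}\\
&+\max\{(1-P)\Theta(x),G_1(x)\}.
\end{aligned}
\label{s2}
\end{equation}
The choice $x=w_2$ gives
\begin{equation}
\rho\le r+\max\{r,1-g\}\le1+r=2-(1-P)\theta .
\label{s3}
\end{equation}
Eliminating $\theta$ between (\ref{s1}) and (\ref{s3}) yields $\rho\le(1+3P)/(1+P)$ for every $P$.

For $P\ge1/3$ take also $x=w_1$. Since $G_2(w_1)\le1-g$, (\ref{s2}) bounds $\rho$ by one of the numbers $1$, $2\theta$, $2-r$ and $(1+P)\theta+g$. Combined with (\ref{s3}), the second gives $\rho\le4/(3-P)$ and the third gives $\rho\le3/2$. For the fourth there are two cases. If $r\le1-g$, adding the first inequality of (\ref{s3}) gives $\rho\le1+P\theta$, and then $\rho\le1+P$ by the last expression in (\ref{s3}). If $r>1-g$, then $\rho\le2-2(1-P)\theta$, and (\ref{s1}) again gives $\rho\le1+P$. None of these values exceeds $4/(3-P)$.

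To reach $\rho_P$, let $T\to0$ and place three separate bands inside the bias window. The lowest carries the loop $R\to1\to2\to R$, with integrated transmission $1$. The middle one carries $R\to2\to1\to R$, with integrated transmission $\beta=\rho_P-1$. These are ideal chiral filters \cite{yang} of opposite sign. The highest band contains the tunnel contact, with $\int dE\,t_0=\theta$. Take $\theta=1/(1+P)$ for $P\le1/3$ and $\theta=2/(3-P)$ for $P\ge1/3$, so that $1-\beta=(1-P)\theta$ in both cases.

At $-M$ the balance equations are solved with $w_1$ between the two lower bands, and $w_2$ in the highest band at $(1+P)\Theta(w_2)=\beta$. This gives $I_-=1$. At $+M$ they are solved with $u_1$ between the two upper bands. For $P\le1/3$, $u_2$ lies in the highest band at $(1-P)\Theta(u_2)=\beta$. For $P\ge1/3$, it lies in the middle band at $G_1(u_2)=(1-P)\theta$. In both cases $I_+=1+\beta=\rho_P$. The currents at $T>0$ converge to these values, because the equations converge uniformly and (\ref{comp}) makes the limiting currents unique. This establishes (\ref{ciss}).

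These results bear on how a spin signal should be tested. Van Wees proposed the relation $V(I)_M=-V(-I)_{-M}$ to separate spin injection from a Hall effect \cite{wees}. It is known that a spatial symmetry can also enforce this relation \cite{lof,bed}. The spinless device (\ref{dev}) shows that even the size of the signal does not help. Interchanging $L$ and $R$ reverses each of its loops, so under symmetric biasing it obeys the relation for all currents. Yet its rectification ratio approaches $K+1$, which by (\ref{main}) is the largest possible for {\it any} $K$-node conductor that passes the test.

What the size of the signal can decide is whether transport with energy relaxation suffices as an explanation. With $P=0.3$ the circuit of \cite{yang} cannot reach $A=19\%$, for any molecule and any bias. A value $A=90\%$ requires at least $18$ nodes, and at least $18$ within a single device if independent devices are measured in parallel. Larger signals than (\ref{main}) allows need an ingredient outside the model, such as the electrostatic mechanisms of \cite{san,tir}, and the proof says how strong it must be. If the transmissions in the two steady states are not reciprocal, but $C(Y)$ at $M$ is at most $\Gamma\ge1$ times $C(Y)$ at $-M$ for all $Y$ and $E$, then (\ref{up}) and (\ref{low}) give $I_+\le\Gamma(K+1)I_-$. A measured ratio above $K+1$ thus requires that reversing $M$ changes one of these transmissions by a factor of at least $I_+/[(K+1)I_-]$.

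\begin{thebibliography}{99}
\bibitem{ham} P. R. Hammar, B. R. Bennett, M. J. Yang, and M. Johnson, Phys. Rev. Lett. {\bf 83}, 203 (1999).
\bibitem{wees} B. J. van Wees, Phys. Rev. Lett. {\bf 84}, 5023 (2000). See also I. Adagideli, G. E. W. Bauer, and B. I. Halperin, Phys. Rev. Lett. {\bf 97}, 256601 (2006).
\bibitem{but} M. B\"uttiker, Phys. Rev. Lett. {\bf 57}, 1761 (1986); Phys. Rev. B {\bf 33}, 3020 (1986).
\bibitem{tir} S. H. Tirion and B. J. van Wees, arXiv:2402.00472.
\bibitem{sala} R. Sala et al., arXiv:2601.20475.
\bibitem{bed} S. Bedkihal, M. Bandyopadhyay, and D. Segal, arXiv:1306.6491; arXiv:1310.1409.
\bibitem{yang} X. Yang, C. H. van der Wal, and B. J. van Wees, Nano Lett. {\bf 20}, 6148 (2020).
\bibitem{huis} K. H. Huisman and J. M. Thijssen, J. Phys. Chem. C {\bf 125}, 23364 (2021).
\bibitem{costa} A. Costa and J. Fabian, arXiv:2612.38788.
\bibitem{san} D. S\'anchez and M. B\"uttiker, Phys. Rev. Lett. {\bf 93}, 106802 (2004); B. Spivak and A. Zyuzin, Phys. Rev. Lett. {\bf 93}, 226801 (2004).
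\bibitem{jac} Ph. A. Jacquet and C.-A. Pillet, Phys. Rev. B {\bf 85}, 125120 (2012).
\bibitem{kru} S. N. Kruzhkov, Math. USSR Sb. {\bf 10}, 217 (1970); M. G. Crandall and A. Majda, Math. Comp. {\bf 34}, 1 (1980).
\bibitem{bra} K. Brandner and U. Seifert, New J. Phys. {\bf 15}, 105003 (2013).
\bibitem{lof} A. L\"ofgren et al., Phys. Rev. Lett. {\bf 92}, 046803 (2004).
\end{thebibliography}
\end{document}
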